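\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}

\title[Cascades for damped Szeg\H{o} equations]{An elementary proof of turbulent cascades for damped Szeg\H{o} equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard, Grellier and He proved that a family of damped Szeg\H{o} equations has an open set of data whose high Sobolev norms tend to infinity, except possibly for one value of a parameter, at which some of these data become stationary. We give a short proof of this theorem which does not use the inverse spectral theory of Hankel operators. The open set is defined by an inequality between two norms, the cascade follows from exhibiting two orthogonal eigenvectors, and the stationary datum is explicit.
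\end{abstract}

\maketitle

\section{Introduction}

A solution whose high Sobolev norms grow, while a lower one stays bounded, sends energy to smaller and smaller scales. We consider this phenomenon for the damped $(\alpha,\beta)$-Szeg\H{o} equations on the circle,
\begin{equation}\label{DS}
i\partial_t u+i\nu(u|1)=\Pi(|u|^2u)+\alpha(u|1)-\beta S\Pi(|S^*u|^2S^*u),
\end{equation}
with $\nu>0$ and $\alpha,\beta\in\R$. Here $(f|g)=\frac1{2\pi}\int_\T f\bar g\,dx$, and $\Pi$ projects $L^2(\T)$ orthogonally onto the space $L^2_+$ of functions without negative frequencies. We write $z=e^{ix}$ and identify elements of $L^2_+$ with their holomorphic extensions to the disc. The shift is $Su=zu$, so that $S^*u=\Pi(\bar zu)$. On $H^s_+=H^s\cap L^2_+$ we use the norm
$$\|u\|_{H^s}^2=\sum_{k\ge0}(1+k)^{2s}|\hat u(k)|^2 .$$

The case $\nu=\alpha=\beta=0$ is the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG10}. The term in $\alpha$ is due to Xu \cite{Xu14}, and the term in $\beta$ to Biasi and Evnin \cite{BE22}.

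\subsection{Turbulence induced by damping}
For generic smooth solutions of the cubic Szeg\H{o} equation, the high Sobolev norms are unbounded but do not tend to infinity \cite{GG17}. G\'erard and Grellier \cite{GG20} found that, for $\nu>0$ and $\alpha=\beta=0$, they do tend to infinity on an open set of data. Together with He, they extended this result to the family \eqref{DS} in \cite[Theorem 1.1]{GGH21}. Our purpose is to give a simpler proof of that theorem.

Denote by $\|\tilde H_u\|$ the operator norm on $\ell^2$ of the matrix $(\hat u(j+k+1))_{j,k\ge0}$, and set
$$G(u):=\|u\|_{H^{1/2}}^2-2\|\tilde H_u\|^2,\qquad \Omega:=\{u\in H^{1/2}_+\ :\ G(u)<0\}.$$
The set $\Omega$ does not depend on $\nu,\alpha,\beta$. We prove the theorem in the following explicit form.

\begin{theorem}\label{main}
The set $\Omega$ is open in $H^{1/2}_+$, and the following holds for all $\nu>0$ and $\alpha\in\R$.
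\begin{enumerate}
\item If $\beta\ne1$, $s>\frac12$, and $u$ solves \eqref{DS} with $u(0)\in\Omega\cap H^s_+$, then
$$\|u(t)\|_{H^s}\underset{t\to+\infty}{\longrightarrow}+\infty .$$
\item The rational function
$$u_*(z)=\frac{3z(2z-1)}{2(2-z)^2}$$
belongs to $\Omega\cap H^s_+$ for every $s>\frac12$, and it is a stationary solution of \eqref{DS} for $\beta=1$.
\end{enumerate}
\end{theorem}

The constant $2$ in $G$ cannot be increased, since $G(z)=0$ and $e^{-i(1-\beta)t}z$ solves \eqref{DS}. The paper \cite{GGH21} also contains a separate study of the flow on a six-dimensional manifold, which we do not revisit. For cascades without damping, see \cite{Xu14,BE22}, and the recent preprint \cite{Che26} on the half-wave equation.

\subsection{Observations on the proof}
We keep the dynamical scheme of \cite{GG20,GGH21}. By LaSalle's principle, a trajectory which does not explode accumulates on a solution $v$ of zero mean. If $\beta\neq1$, the moments $(H_v^{2n}v|1)$ of its Hankel operator $H_v$ then vanish.

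From this point on, those papers rely on the nonlinear Fourier transform built in the monograph \cite{GG17}. They use the Blaschke products attached to the eigenspaces of $H_v^2$, and the interlacing of two spectra with multiplicities, to compute $\|v\|_{L^2}^2$ as an alternating sum of eigenvalues. An open set is then obtained by perturbation theory. The stationary data of \cite{GGH21} are produced by the inverse spectral theorem, after solving a nonlinear system for five singular values.

None of this is needed here. We only show that the \emph{largest} eigenvalue of $H_v^2$ is not simple: if $e$ is the projection of $1$ onto its eigenspace, then $e$ and $H_ve$ are nonzero and orthogonal. This gives $G(v)\ge0$, whereas $G$ is continuous and nonincreasing along the flow. The datum $u_*$ is a quadratic polynomial composed with an automorphism of the disc, so $G(u_*)$ can be read from a $2\times2$ matrix. Finally, we take limits in spaces where \eqref{DS} is an ordinary differential equation, which avoids the flow on $H^{1/2}_+$ and its weak continuity.

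Beyond textbook functional analysis, we quote only the two classical inequalities \eqref{classical}, which serve for global existence. The known Lax pair identities are reproved.

\subsection{Organisation of the paper}
In Section 2 we show that $G$ is a Lyapunov functional and, for $\beta\ne1$, that it is nonnegative on trajectories of zero mean. Section 3 contains the proof of Theorem \ref{main}. The appendix, which is not used in that proof, recovers the larger open set of \cite{GGH21} by the same method.

\section{Generalities on the damped equations}

\subsection{Hankel operators and the Lax identity}
For $\phi\in L^\infty(\T)$, the Hankel and Toeplitz operators on $L^2_+$ are $H_\phi f=\Pi(\phi\bar f)$ and $T_\phi f=\Pi(\phi f)$. The operator $H_\phi$ is antilinear, and
\begin{equation}\label{sym}
(H_\phi f|g)=(\phi|fg)=(H_\phi g|f).
\end{equation}
Hence $H_\phi^2$ is linear and self-adjoint, with $(H_\phi^2f|f)=\|H_\phi f\|_{L^2}^2$. The matrix of $H_\phi$ is $(\hat\phi(j+k))_{j,k\ge0}$, which depends only on $\Pi\phi$.

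For $u\in H^{1/2}_+$, this matrix defines a Hilbert--Schmidt operator $H_u$, with $H_u1=u$. The shifted operator is
$$\tilde H_u:=H_{S^*u}=S^*H_u=H_uS .$$
Summing the squared moduli of the entries, we get
\begin{equation}\label{trace}
\Tr\tilde H_u^2=\sum_{k\ge1}k|\hat u(k)|^2=:\cM(u),\qquad
\Tr H_u^2=\|u\|_{L^2}^2+\cM(u)=\|u\|_{H^{1/2}}^2 .
\end{equation}
In particular $\|\tilde H_u\|\le\|H_u\|\le\|u\|_{H^{1/2}}$. Since $u\mapsto\tilde H_u$ is linear, $G$ is continuous on $H^{1/2}_+$, and so $\Omega$ is open.

The next identity contains both Lax pairs of the cubic Szeg\H{o} equation \cite{GG10,GG15}.

\begin{lemma}\label{lax}
Let $\phi\in L^\infty(\T)$ satisfy $z\phi\in L^2_+$, and let $A_\phi$ be the self-adjoint operator $T_{|\phi|^2}-\frac12H_\phi^2$. Then
$$H_{-i|\phi|^2\phi}=[-iA_\phi,H_\phi].$$
\end{lemma}

\begin{proof}
Write $H=H_\phi$, $T=T_{|\phi|^2}$, and let $f,g\in L^2_+$. The functions $\phi\bar f-Hf$ and $\phi\bar g-Hg$ have frequencies $\le-1$. Their product has frequencies $\le-2$, while $\phi$ has frequencies $\ge-1$. Using \eqref{sym}, we obtain
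\begin{align*}
0&=\big((\phi\bar f-Hf)(\phi\bar g-Hg)\,\big|\,\phi\big)\\
&=(H_{|\phi|^2\phi}f|g)-(THf|g)-(Hg|Tf)+(Hg|H^2f)\\
&=\big((H_{|\phi|^2\phi}-TH-HT+H^3)f\,\big|\,g\big).
\end{align*}
Thus $H_{|\phi|^2\phi}=A_\phi H+HA_\phi$. Multiply by $-i$ and use the antilinearity of $H$.
\end{proof}

\subsection{A Lyapunov functional}
The following facts are known from \cite{BE22,GG20,GGH21}. We state them in terms of $G$.

\begin{lemma}\label{flow}
Let $s>\frac12$ and $u_0\in H^s_+$. Equation \eqref{DS} has a unique solution $u\in C^1([0,+\infty),H^s_+)$ with $u(0)=u_0$, and $u(t)$ depends continuously on $u_0$ in $H^s_+$. Moreover, $\tilde H_{u(t)}$ is unitarily equivalent to $\tilde H_{u_0}$, and
\begin{equation}\label{lyap}
\frac d{dt}G(u)=\frac d{dt}\|u\|_{L^2}^2=-2\nu|(u|1)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $H^s$ is an algebra, the Cauchy--Lipschitz theorem in $H^s_+$ gives local existence, uniqueness and continuous dependence. The scalar product of the right-hand side of \eqref{DS} with $u$ is the real number $\|u\|_{L^4}^4+\alpha|(u|1)|^2-\beta\|S^*u\|_{L^4}^4$. This gives the second equality in \eqref{lyap}.

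Set $\phi=\bar zu$ and $\psi=S^*u$, so that $H_\phi=H_\psi=\tilde H_u$. Applying $S^*$ to \eqref{DS} yields $i\partial_t\psi=\Pi(|\phi|^2\phi-\beta|\psi|^2\psi)$. By Lemma \ref{lax},
$$\frac d{dt}\tilde H_u=[-iA,\tilde H_u],\qquad A:=A_\phi-\beta A_\psi .$$
The operator $A$ is bounded, self-adjoint and norm continuous in time. The solution of $U'=-iAU$, $U(0)=I$, is therefore unitary, and $U^*\tilde H_uU$ is constant. Hence $\|\tilde H_u\|$ and $\cM(u)$ are conserved, and \eqref{trace} gives the first equality in \eqref{lyap}.

It follows that $\|u(t)\|_{H^{1/2}}$ does not increase. For $w\in H^s_+$ in a bounded subset of $H^{1/2}_+$, the tame product estimate and the Brezis--Gallou\"et inequality (see \cite[Section 2]{GG10}) read
\begin{equation}\label{classical}
\||w|^2w\|_{H^s}\le C\|w\|_{L^\infty}^2\|w\|_{H^s},\qquad
\|w\|_{L^\infty}^2\le C\log(2+\|w\|_{H^s}).
\end{equation}
Applying them to $u$ and $S^*u$, we find that $y=2+\|u\|_{H^s}^2$ satisfies $y'\le Cy\log y$. So the solution exists for all $t\ge0$.
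\end{proof}

\subsection{Trajectories of zero mean}
If $(u|1)=0$, then $S^*u=\bar zu$. Since $S\Pi(\bar zf)=\Pi f-(f|1)$, equation \eqref{DS} at such a point $u$ becomes
\begin{equation}\label{reduced}
i\partial_tu=(1-\beta)\Pi(|u|^2u)+\beta\,(|u|^2u\,|\,1).
\end{equation}
We now come to the main step.

\begin{proposition}\label{key}
Assume $\beta\ne1$ and $s>\frac12$. Let $v$ be a solution of \eqref{DS} in $H^s_+$ with $(v(t)|1)=0$ for all $t\ge0$. Then $G(v(t))\ge0$ for all $t\geq 0$.
\end{proposition}

\begin{proof}
Write $H=H_v$ and $T=T_{|v|^2}$. Taking the mean of \eqref{reduced} gives $(|v|^2v|1)=0$, so that $i\partial_tv=(1-\beta)Tv$. By Lemma \ref{lax}, $\frac d{dt}H=(1-\beta)[-iA_v,H]$, and hence $i\frac d{dt}H^{2n}=(1-\beta)[T,H^{2n}]$. As $T1=\Pi(|v|^2)=H^21$, we recover an identity of \cite[Section 3]{GG10}:
$$i\frac d{dt}(H^{2n}v|1)=(1-\beta)(TH^{2n}v|1)=(1-\beta)(H^{2n+2}v|1).$$
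Since $\beta\neq 1$, induction on $n$ shows that, at all times,
\begin{equation}\label{moments}
(H^{2n}v|1)=0,\qquad n\ge0 .
\end{equation}

Fix the time. We may assume that $\rho:=\|H\|>0$. As $H^2$ is compact, the space
$$E:=\ker(H^2-\rho^2)=\{f\in L^2_+\ :\ \|Hf\|_{L^2}\ge\rho\|f\|_{L^2}\}$$
contains some $f\ne0$. Write $f=S^kg$ with $g\in L^2_+$ and $(g|1)\ne0$. Then
$$\rho\|g\|_{L^2}=\|HS^kg\|_{L^2}=\|(S^*)^kHg\|_{L^2}\le\|Hg\|_{L^2},$$
so $g\in E$. (Dividing a maximising vector by an inner factor is a classical device, see \cite{AAK68,Pel03}.) Thus $e:=P1$ is nonzero, where $P$ is the orthogonal projector onto $E$.

Now $P=\lim_n\rho^{-2n}H^{2n}$. Hence $P$ commutes with $H$, and $(Pv|1)=0$ by \eqref{moments}. Therefore
$$He=Pv\in E,\qquad \|He\|_{L^2}=\rho\|e\|_{L^2}\ne0,\qquad (He|e)=(Pv|1)=0 .$$
So $\dim E\ge2$, and
$$\|v\|_{H^{1/2}}^2=\Tr H^2\ge2\rho^2\ge2\|\tilde H_v\|^2 ,$$
which is the claim.
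\end{proof}

\section{Exploding and stationary trajectories}

We have seen that $\Omega$ is open. It remains to prove assertions (1) and (2) of Theorem \ref{main}.

\subsection{Explosion in the case \texorpdfstring{$\beta\ne1$}{beta different from 1}}\label{explosion}
Let $u(0)\in\Omega\cap H^s_+$. By \eqref{lyap}, $G(u(t))$ decreases to a limit $\ell<0$. Suppose that $u(t_n)$ is bounded in $H^s$ for some sequence $t_n\to+\infty$, and fix $r\in(\frac12,s)$. By the Rellich theorem, we may assume that $u(t_n)\to v_0$ in $H^r_+$. Let $v$ be the solution in $H^r_+$ with datum $v_0$. By Lemma \ref{flow}, $u(t_n+t)\to v(t)$ in $H^r_+$ for every $t\ge0$, so that
$$G(v(t))=\ell,\qquad t\ge0 .$$
Then \eqref{lyap} forces $(v(t)|1)=0$ for all $t\ge0$, and Proposition \ref{key} gives $\ell\ge0$. This contradiction proves (1).

\subsection{An explicit stationary solution for \texorpdfstring{$\beta=1$}{beta=1}}
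Set $p=\frac12$ and $B(z)=\frac{z-p}{1-pz}$. Then $|B|=1$ on $\T$ and $B(0)=-p$. On $\T$ we have
$$u_*=B(B+p),\qquad |u_*|^2u_*=(1+pB)(B+p)^2 .$$
Both right-hand sides are holomorphic near the closed disc and vanish at $0$, so both have zero mean. By \eqref{reduced}, the smooth function $u_*$ is a stationary solution for $\beta=1$.

We now estimate $G(u_*)$. First, $\|u_*\|_{L^2}^2=\|B+p\|_{L^2}^2=1-p^2$. Next, we compute $\tilde H_{u_*}$; this is an instance of the conformal covariance of Hankel operators (see \cite{Pel03,GP19}). The functions
$$e_0=\frac{\sqrt{1-p^2}}{1-pz},\qquad e_1=Be_0$$
are orthonormal, since $(f|e_0)=\sqrt{1-p^2}\,f(p)$ for $f\in L^2_+$. From the identity $B(z)-B(\zeta)=(z-\zeta)e_0(z)e_0(\zeta)$, we obtain
\begin{align*}
\sum_{j,k\ge0}\hat u_*(j+k+1)z^j\zeta^k&=\frac{u_*(z)-u_*(\zeta)}{z-\zeta}\\
&=\big(pe_0(z)+e_1(z)\big)e_0(\zeta)+e_0(z)e_1(\zeta).
\end{align*}
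In other words,
$$\tilde H_{u_*}f=(e_0|f)(pe_0+e_1)+(e_1|f)e_0 .$$
By \eqref{trace}, $\cM(u_*)=p^2+2$ and $\|u_*\|_{H^{1/2}}^2=3$. On the other hand,
$$2\|\tilde H_{u_*}\|^2\ge\|\tilde H_{u_*}(e_0+e_1)\|_{L^2}^2=(1+p)^2+1=\frac{13}4 .$$
Hence $G(u_*)\le-\frac14$. This proves (2), and with it Theorem \ref{main}.\qed

\section{Appendix: The alternating sum criterion}

Let $\sigma_1^2>\sigma_2^2>\cdots$ be the distinct positive eigenvalues of $\tilde H_u^2$, completed by zeros if there are finitely many, and let $F(u)=\sum_k(-1)^{k-1}\sigma_k^2$. The open set chosen in \cite{GG20,GGH21} is the interior of $\{\|u\|_{L^2}^2<F(u)\}$. It contains $\Omega$, and hence $u_*$, because
$$F(u)\ge\sigma_1^2-\sigma_2^2\ge2\sigma_1^2-\cM(u)=\|u\|_{L^2}^2-G(u).$$
Theorem \ref{main} extends to this larger set by the following criterion, which is \cite[Theorem 3.1]{GGH21}. We obtain it by projecting $1$ onto the other eigenspaces as well.

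\begin{proposition}
Assume $\beta\ne1$ and $s>\frac12$. Let $u_0\in H^s_+$ satisfy $\|u_0\|_{L^2}^2\le F(u_0)$, with $(u_0|1)\ne0$ in case of equality. Then the solution of \eqref{DS} with datum $u_0$ satisfies $\|u(t)\|_{H^s}\to+\infty$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Otherwise, the argument of Section \ref{explosion} gives a limit $w=\lim u(t_n)$ in $H^r_+$ which satisfies \eqref{moments}. By \eqref{lyap} and the assumption, $\|w\|_{L^2}^2<F(u_0)$. The self-adjoint operators $\tilde H_{u(t_n)}^2$ have the spectrum of $\tilde H_{u_0}^2$ and converge in norm to $\tilde H_w^2$, so $F(w)=F(u_0)$. We reach a contradiction by showing that $F(w)=\|w\|_{L^2}^2$.

Write $H=H_w$ and $\tilde H=\tilde H_w$, so that
$$\tilde H^2=HSS^*H=H^2-(\cdot|w)w .$$
By \eqref{sym}, $w=H1$ is orthogonal to $\ker H$. Hence $w=\sum_jP_jw$ with $P_jw\ne0$, where the $P_j$ are the spectral projectors of $H^2$ for some eigenvalues $\lambda_1>\lambda_2>\dots>0$. Let $V$ be the closed span of the $P_jw$. It is also the closed span of the $H^{2n}w$, so $V\perp1$ by \eqref{moments}. The operators $H^2$ and $\tilde H^2$ preserve $V$ and agree on $V^\perp$.

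On $V$, the positive eigenvalues of the rank one perturbation $\tilde H^2$ are simple, and they are the positive roots $\mu$ of
$$\sum_j\frac{\|P_jw\|_{L^2}^2}{\lambda_j-\mu}=1 .$$
The left-hand side increases from $-\infty$ to $+\infty$ between consecutive poles, and is negative for $\mu>\lambda_1$. These eigenvalues therefore form a list
\begin{equation}\label{list}
\lambda_1>\mu_1>\lambda_2>\mu_2>\cdots,
\end{equation}
where the last $\mu_j$ is allowed to be $0$ if $V$ is finite-dimensional. Taking traces on $V$ gives $\|w\|_{L^2}^2=\sum_j(\lambda_j-\mu_j)$. It remains to see that the positive terms of \eqref{list} are exactly the positive eigenvalues of $\tilde H^2$ on $L^2_+$.

The vector $P_j1$ is nonzero because $HP_j1=P_jw$, and $(P_j1|w)=(1|P_jw)=0$. Hence $\tilde H^2P_j1=\lambda_jP_j1$, and $\lambda_j$ is an eigenvalue of $\tilde H^2$.

Conversely, let $\lambda>0$ be absent from \eqref{list}. Then
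$$N:=\ker(\tilde H^2-\lambda)=\ker(H^2-\lambda)\subset V^\perp .$$
Both $H$ and $\tilde H=S^*H$ map $N$ onto itself, so $S^*N=N$. Moreover $N=HN$ is orthogonal to $1$, since $(Hf|1)=(w|f)=0$ for $f\in N$. Thus every Fourier coefficient $((S^*)^kf|1)$ of $f\in N$ vanishes, and $N=\{0\}$.
\end{proof}

\end{document}
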